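# Near-Optimal Policies for Laminar Bayesian Online Selection under Arbitrary Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian online selection, requests with random values arrive one at a time, and a planner must irrevocably accept a feasible subset of them. We study laminar matroid constraints, with the optimum online policy as the benchmark. Earlier approximation schemes for this problem assume independent values, and restrict either the depth of the laminar family or the arrival order. We give an efficient polynomial-time approximation scheme that needs none of these assumptions. Values and arrival order may have any joint distribution, accessed through a simulator. The running time is $f(\epsilon)$ times a fixed polynomial in the size of the instance and the range of the values, and a polynomial dependence on the range is necessary. The proof combines an online sparsification of the requests, a rounding scheme for mixtures of policies, and a multiplicative-weights solver that can be evaluated locally.

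## 1. Introduction

A firm with a hierarchical service network has a capacity in each region, in each city of that region, and so on. Requests arrive over time, and each must be served or refused at once. Which ones should the firm accept? This is Bayesian online selection under a laminar matroid.

The classical benchmark is a prophet who sees all values in advance. With independent values, half of the prophet's welfare can be earned under any matroid [12]. This guarantee does not survive correlation. Suppose one item is for sale, and the offer starts at 1 and then doubles or vanishes with equal probability, up to a maximum of $\rho$. Every policy earns at most 1, while the prophet earns $\Theta(\log\rho)$.

The *optimum online policy* remains a meaningful benchmark for every distribution, but its dynamic program is exponentially large. Anari, Niazadeh, Saberi and Shameli [2] asked how well it can be approximated in polynomial time. They gave a PTAS for laminar families of constant depth and for a production-constrained family. DeHaan and Pashkovich [7] handled any depth when the requests of each bin arrive consecutively. Both works rely on independence, which lets them enforce large capacities only in expectation. When demand moves with a common market condition, that relaxation is no longer accurate.

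### 1.1. Our contribution

We show that independence, bounded depth and a known arrival order can all be dropped together.

> **Main Result.** *For every laminar matroid and every joint distribution of arrivals with values in $\{0\}\cup[1,\rho]$, given by a simulator, a randomized online policy earns a $(1-\epsilon)$ fraction of the optimum online welfare. It runs in time $f(\epsilon)\cdot(ns\rho)^{O(1)}$, where $n$ is the horizon, $s$ is the size of the laminar family, and the exponent is an absolute constant.*

The model includes random arrival orders, Markov-modulated demand, demand that depends on a hidden state, and evolving forecasts. For arbitrary values in $[0,1]$, ignoring those below $\chi/n$ gives welfare at least $(1-\epsilon)\mathrm{OPT}-\chi$ in time $f(\epsilon)(ns/\chi)^{O(1)}$.

The dependence on $\rho$ cannot be removed. Suppose an offer of 1 for a single item is followed either by nothing, or by an offer of $\rho$ with probability $4/\rho$. The two cases call for different decisions, and separating them takes $\Omega(\rho)$ samples. A similar obstruction appears in [1].

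### 1.2. Overview of the techniques

As in [2], we distinguish small and large capacities. Our relaxation runs a mixture of policies in each maximal small bin. Large capacities must hold on *every sample path*, on average over the mixture only. There are three difficulties.

*Rounding.* In a deep tree there is no gap between small and large capacities. Drawing one policy per small bin can then overflow the bin just above it. Instead, we let the mixture drift toward a single policy as we descend the tree, by the Wright–Fisher resampling process of population genetics.

*Solving.* The relaxation has a variable for every history. We use multiplicative weights in the style of Garg and Könemann [8] and Young [15], and evaluate only the variables we need. Initial prices are taken from the prophet's solution, so $O_\epsilon(\log\log N)$ price updates suffice on instances of size $N$.

*Running time.* Each price update still adds layers of nested simulation, and a layer would normally cost a polynomial factor. We avoid this by first discarding most requests. A policy can give up a request in exchange for a later one of similar value, provided the substitutes are well spread over the tree. We prove that this leaves only $2^{\tilde O(\sqrt{\log N})}$ requests per unit of capacity in every bin. On such a sparse instance, all the layers together cost a factor $N^{o(1)}$.

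### 1.3. Further related work

With independent values, approximating the optimum online policy within some constant is PSPACE-hard for matchings [13] and for graphic matroids [7].

With arbitrary correlations, Goldberg and Chen [9] gave an additive scheme for optimal stopping, which Chen [5] extended to a constant number of stops. AmaniHamedani et al. [1] recently gave a multiplicative scheme for a single item, with running time $|\mathcal I|^{O(\log^*|\mathcal I|+1/\epsilon)}$ on input $\mathcal I$. They assume stronger oracles than a simulator and need no bound on the range. Cetin, Chen and Goldberg [4] treat general online packing with sparse columns, with additive error $\epsilon n$. That guarantee is informative only when the optimum is a constant fraction of the horizon. For Markovian arrivals, Jiang [10] obtains a ratio that degrades with the number of resources per request. We know of no earlier polynomial-time multiplicative scheme for laminar constraints under arbitrary correlations.

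Several of our ingredients have precedents:

- Evaluating an iterative method on the fly, with stored answers, is due to [4, 16].
- Reweighting sample paths by the prophet's value is used in [1].
- Geometric rounding of capacities is used in [7].
- Keeping the union of solutions for sampled scenarios is familiar from stochastic matching [3].
- Our round-by-round sampler is in the spirit of [11].

### 1.4. Organization

Section 2 defines the problem. Sections 3, 4 and 5 give the sparsification, the rounding and the solver. Section 6 implements the solver and proves the main theorem. Section 7 concludes.

## 2. Correlated Laminar Bayesian Online Selection

### 2.1. Problem description

An instance has a finite set $E$ of *locations* and a laminar family $\mathscr F$ of subsets of $E$, called *bins*. Each bin $B$ has a positive integer capacity $k_B$. Put $s=|E|+|\mathscr F|$.

Signals $\xi_1,\dots,\xi_n$ are drawn from an arbitrary joint distribution with finite support. The signal $\xi_t$ determines a location $e_t$ and a value $v_t\in\{0\}\cup[1,\rho]$, and may carry further information. We call $\omega=(\xi_1,\dots,\xi_n)$ the *path* and $\omega_t=(\xi_1,\dots,\xi_t)$ the *history*. We write $\mathbb E_t$ for expectation given $\omega_t$.

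A *request* is a time $t$ with $v_t>0$, and $t\in B$ means $e_t\in B$. A set $I$ of requests is *feasible* if $|I\cap B|\le k_B$ for every bin. A policy decides on request $t$ after seeing $\omega_t$ and must accept a feasible set. $\mathrm{OPT}$ is the largest expected total value of a policy.

The *simulator* takes a history of positive probability and samples the rest of the path from the conditional distribution. Simulator calls, arithmetic operations, operations on a signal and uniform random numbers have unit cost.

Throughout, $\epsilon$ is smaller than a suitable absolute constant and $1/\epsilon$ is an integer. Constants in $O(\cdot)$ are absolute, and those in $O_\epsilon(\cdot)$ depend only on $\epsilon$. Let $N=\max\{n,s,\rho,N_0(\epsilon)\}$ for a sufficiently large $N_0(\epsilon)$. It suffices to achieve ratio $1-O(\epsilon)$ in time $N^{O(1)}$. By conditioning on the history at the first request, we may assume $\mathrm{OPT}\ge1$.

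We use two standard facts about laminar families with capacities; see [14, Chapters 40 and 44].

- **(F1)** Let $\psi(X)$ be the largest mass of a nonnegative vector supported on $X$ that obeys the capacities. Then $\psi$ is monotone and submodular. It equals the least total capacity of members of the family that cover $X$. Along any ordering, its marginal values form a vector that obeys the capacities.
- **(F2)** If the capacities are integers, a vector with entries in $[0,1]$ that obeys them is a convex combination of feasible sets.

### 2.2. Sketch of our approach

1. Replace the bins by $O_\epsilon(\log N)$ nested partitions with geometric capacities.
2. Mark a sparse set of requests online, and ignore the others.
3. Compute a near-optimal mixture of policies on the marked requests.
4. Round the mixture to a feasible policy.

### 2.3. Cells and thinning

Replace the location $e_t$ by the pair $(e_t,t)$, and give each such pair a bin of capacity 1. Add a root bin of capacity $n$, and truncate all capacities at $n$. The feasible sets do not change.

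Let $\theta=\epsilon^3$, $a_0=1$ and $a_{g+1}=\lceil(1+\theta)a_g\rceil$. Then $(1+\theta)a_g\le a_{g+1}\le2a_g$. A *cell of level $g$* is a maximal bin among those of capacity at most $a_g$. For such a cell $C$ we write $a(C)=a_g$, and we regard cells of different levels as distinct. The cells of each level partition the locations, and each partition refines the next.

Section 4 fixes a constant $G=G(\epsilon)$. Put $K=a_G$. We use levels $0,\dots,H$, where $H=O_\epsilon(\log N)$ is the first index above $G$ with $a_H\ge n$. Cells of level $G$ are *atoms*, and cells of higher level are *large*.

A set $I$ is *admissible* if $|I\cap C|\le a(C)$ for every cell. Feasible sets are admissible. From now on $\mathrm{OPT}$ denotes the optimum over admissible policies, which only strengthens the benchmark. A multiset $J$ of requests is *safe at $t$* if $|J\cap C|\le(1+\theta)a(C)$ for every cell $C\ni t$.

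**Lemma 1 (Thinning).** *Let $J$ be revealed online. Discard each member independently with probability $\epsilon$, and accept each survivor if feasibility allows. Then each member at which $J$ is safe is accepted with probability $1-O(\epsilon)$.*

*Proof.* Let $J$ be safe at $t$, and let $B\ni t$ be a bin of capacity $k$. The least $a_g\ge k$ satisfies $a_g\le(1+\theta)k$, and $B$ lies in a cell of level $g$. So $|J\cap B|\le(1+3\theta)k$.

If $k<1/(3\theta)$, then $|J\cap B|\le k$ and $B$ cannot block $t$. Otherwise the other survivors in $B$ have expected number at most $(1-\epsilon/2)k$. By the Chernoff bound they fill $B$ with probability $e^{-\Omega(\epsilon^2k)}$. Among the bins containing $t$ with a given capacity, only the largest matters. The sum over $k\ge1/(3\epsilon^3)$ is $O(\epsilon)$. ∎

Let $P(\omega)$ be the largest value of an admissible set, and let $R_x(\omega)$ be the largest size of an admissible set of requests with values at least $x$. Greedily accepting values at least $x$ earns at least $\max(1,x)R_x$. Since $P=\int_0^\rho R_x\,dx$,

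$$\mathbb E[P]\le(1+\ln\rho)\,\mathrm{OPT}.\tag{1}$$

## 3. Marking a Sparse Set of Requests

**Proposition 2.** *There is a randomized online rule for marking requests with the following properties.*

1. *Every cell $C$ contains at most $\Delta\,a(C)$ marked requests, where $\log\Delta=O_\epsilon(\sqrt{\log N}\log\log N)$.*
2. *Some admissible policy accepts only marked requests and earns $(1-O(\epsilon))\mathrm{OPT}$.*
3. *The marks are determined by the history, once each signal is extended by one random bit. The extended process can be simulated in time $N^{O(1)}$.*

### 3.1. Substitution limits and the offline core

The *class* of request $t$ is $\lfloor\log_{1+\epsilon}v_t\rfloor$. There are $O_\epsilon(\log N)$ classes. Set

$$\gamma=H^{-1/2},\qquad\kappa_g=a_g^{1+\gamma},\qquad\eta=\epsilon\theta^3\gamma/2 .$$

For a level-$g$ cell $C\not\ni t$, let $d(t,C)>g$ be the lowest level at which one cell contains both $t$ and $C$. Define

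$$\mathrm{cap}_t(C)=\eta\,\kappa_g/\kappa_{d(t,C)}.$$

This will bound the probability that $t$ is replaced by a request in $C$. We have

$$\sum_{d>g}a_d\,\eta\,\frac{\kappa_g}{\kappa_d}\le\eta a_g\sum_{i\ge1}(1+\theta)^{-\gamma i}\le\frac{2\eta a_g}{\gamma\theta}=\epsilon\theta^2a_g .$$

An admissible set $I$ has at most $a_d$ requests in any level-$d$ cell. Hence, for every level-$g$ cell $C$ and every request $t$,

$$\sum_{u\in I\setminus C}\mathrm{cap}_u(C)\le\epsilon\theta^2a_g,\qquad\sum_{\substack{C'\text{ of level }g\\ t\notin C',\ C'\cap I\ne\emptyset}}\mathrm{cap}_t(C')\le\epsilon\theta^2a_g.\tag{2}$$

Let $\psi_t(X)$ be the largest mass of a nonnegative vector $\mu$ subject to three conditions:

- $\mu$ is supported on the requests of $X$ that have the class of $t$ and arrive at time $t$ or later;
- its total mass is at most 1;
- $\mu(C)\le\mathrm{cap}_t(C)$ for every cell $C\not\ni t$.

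Fact (F1) applies to $\psi_t$, and $\psi_t(\{t\})=1$.

Define the *core* $Z(\omega)$ by scanning the requests backward in time, and adding $t$ if the set built so far has $\psi_t<1$. Then $\psi_t(Z)=1$ for every request $t$.

**Lemma 3.** *Every cell $C$ satisfies $|Z\cap C|\le\Delta_0\,a(C)$, where $\log\Delta_0=O_\epsilon(\sqrt{\log N}\log\log N)$.*

*Proof.* Give a level-$g$ cell the weight $\kappa(C)=\kappa_g$. Call a sequence $X$ of requests *$j$-thin* if, for each $t\in X$, the predecessors of $t$ in $X$ can be covered by cells $C\not\ni t$ with

$$\sum_C\kappa(C)/\kappa_{d(t,C)}<j\theta/2 .$$

Subsequences of a $j$-thin sequence are $j$-thin, and a $0$-thin sequence is empty. By (F1), each class of $Z$, in order of insertion, is $j^*$-thin for $j^*=\lceil2/(\eta\theta)\rceil$. Put $b=j^*\theta/2+1$.

Let $c_g(X)$ be the least weight of a cover of $X$ by cells of level at most $g$. We claim that for $j\le j^*$, a $j$-thin sequence inside one level-$g$ cell satisfies

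$$|X|\le(1+gb)^j\,c_g(X).\tag{3}$$

The case $j=0$ is trivial. For $g=0$ there is at most one request, because a predecessor in the same level-0 cell cannot be covered.

Let $g,j\ge1$, and call the level-$(g-1)$ subcells *children*. The function $c_{g-1}$ is additive over the children. Each child contributes at most $\kappa_{g-1}\le(1-\theta/2)\kappa_g$, and $c_g(X)=\min\{\kappa_g,c_{g-1}(X)\}$. Let $X_0$ be the longest prefix of $X$ with $c_{g-1}(X_0)\le\kappa_g$. Then $c_{g-1}(X_0)\le c_g(X)$, and induction in each child gives

$$|X_0|\le(1+(g-1)b)^j\,c_g(X).$$

If $X_0=X$ we are done. Otherwise $c_g(X)=\kappa_g$. Take $t\in X\setminus X_0$. Its predecessors outside its own child have $c_{g-1}>\kappa_g-\kappa_{g-1}\ge\theta\kappa_g/2$. The cells that cover them in the thinness condition have level below $g$ and $d(t,\cdot)=g$. These cells therefore use more than $\theta/2$ of the budget of $t$. It follows that the part of $X\setminus X_0$ in each child is $(j-1)$-thin.

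Thinness at the last request gives $c_{g-1}(X)\le(j\theta/2)\kappa_g+\kappa_{g-1}\le b\kappa_g$. By induction,

$$|X\setminus X_0|\le(1+(g-1)b)^{j-1}\,b\,c_g(X).$$

Adding the two bounds proves (3).

Finally, $c_g(X)\le\kappa_g\le2^{\sqrt H}a_g$ and $j^*=O_\epsilon(\sqrt H)$. Summing (3) over the classes proves the lemma. ∎

### 3.2. Online marking (proof of Proposition 2)

When request $t$ arrives, sample $1/\epsilon$ independent continuations of $\omega_t$. *Flag* $t$ if it belongs to the core of at least one of them. Let $F$ be the set of flagged requests. *Mark* a flagged request unless this would violate property 1. The flag is the extra bit in property 3. Given the history, flags are independent of later signals, so the extended process can be simulated as claimed.

**Flagged requests are almost always marked.** Let $h_t=\Pr[t\in Z\mid\omega_t]$. Request $t$ is flagged with probability $1-(1-h_t)^{1/\epsilon}\le h_t/\epsilon$. So, after any history, the expected number of future flags in a cell $C$ is at most $z=\Delta_0a(C)/\epsilon$.

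Apply Markov's inequality, restarting after every $\lfloor2z\rfloor+1$ flags. This shows that $C$ receives more than $3zj$ flags with probability at most $2^{-j}$. Take $j=O(\log N)$ large enough and $\Delta=3j\Delta_0/\epsilon$. Then all flagged requests are marked, except with probability $\epsilon/(n\rho)$. It therefore suffices to prove property 2 for flagged requests.

**Flagged requests provide substitutes.** Fix a request $t$. For a request $u\ge t$, let

$$d_u=\psi_t\big((F\cap[t,u))+u\big)-\psi_t\big(F\cap[t,u)\big).$$

This is determined by $\omega_u$ and the earlier flags. Given that information, $u$ lies in $Z\setminus F$ with probability

$$h_u(1-h_u)^{1/\epsilon}\le\epsilon\big(1-(1-h_u)^{1/\epsilon}\big),$$

which is $\epsilon$ times the probability that $u\in F$. By submodularity,

$$1=\psi_t(Z)\le\psi_t(F)+\sum_{u\in Z\setminus F}d_u,\qquad\text{and}\qquad\sum_{u\in F}d_u=\psi_t(F)\le1 .$$

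Taking expectations gives $\mathbb E_t[\psi_t(F)]\ge1-\epsilon$.

**The policy.** Simulate an optimal admissible policy, and let $I$ be the set it accepts. For each $t\in I$, draw an independent uniform threshold in $(0,1)$. The *substitute* of $t$ is the first $u$ at which $\psi_t(F\cap[t,u])$ reaches the threshold. It is flagged and has the class of $t$. Given $\omega_t$, it exists with probability at least $1-\epsilon$. Let $J$ be the multiset of substitutes, and apply Lemma 1 to $J$.

It remains to check safety. Fix the path and the flags. The substitutes are then independent, and by (F1) the substitute of $t$ falls in a cell $C\not\ni t$ with probability at most $\mathrm{cap}_t(C)$.

Fix $t\in I$ and its substitute, and let $C$ be the level-$g$ cell of that substitute. Let $X_g$ count the members of $I\setminus C$, other than $t$, whose substitutes lie in $C$. Then

$$|J\cap C|\le|I\cap C|+X_g+\mathbf 1[t\notin C].$$

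By (2), $\mathbb E X_g\le\epsilon\theta^2a_g$. With $i=\lfloor\theta a_g/2\rfloor+1$, the Chernoff bound gives $\Pr[X_g\ge i]\le(2e\epsilon\theta)^i$. Each value of $i$ occurs for at most $2/\theta$ levels. So with probability $1-O(\epsilon)$ we have $X_g\le\theta a_g/2$ for all $g$.

On this event, levels with $a_g\ge2/\theta$ satisfy the safety bound. At the other levels $X_g=0$, and the bound can fail only if $t\notin C$ and $C$ meets $I$. By (2), the substitute of $t$ lands in such a cell with probability at most $\sum_{a_g<2/\theta}\epsilon\theta^2a_g\le4\epsilon$.

Thus each $t\in I$ is replaced, with probability $1-O(\epsilon)$, by an accepted request of value at least $v_t/(1+\epsilon)$. ∎

## 4. Rounding a Mixture of Policies

Let $u$ be a random *label*, uniform on an interval. Suppose a set $I_u$ is revealed online for every label, and $I_u\cap A$ is admissible for every atom $A$. Put $x_t=\Pr_u[t\in I_u]$.

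**Proposition 4.** *For a suitable $G=G(\epsilon)$, there is an online rule that always accepts a feasible set and has the following property. If $x(B)\le a(B)$ for every large cell $B\ni t$, then $t$ is accepted with probability at least $(1-O(\epsilon))x_t$.*

*Proof.* Let $m=m(\epsilon)$ be large, and let $G=\lceil m\ln(m/\epsilon)\rceil$. Give each atom an urn of $m$ balls with independent uniform labels. Going down the levels, give each cell an urn of $m$ balls. Each ball copies an independent, uniformly chosen ball from the urn of the parent cell.

For $g\le G$, let $X_g(t)$ be the fraction of balls in the urn of the level-$g$ cell of $t$ whose label $u$ has $t\in I_u$. Put $X_{G+1}(t)=x_t$. The rule applies Lemma 1 to $J=\{t:X_0(t)=1\}$.

**Membership.** Two lineages merge with probability $1/m$ at each level. So all balls of a level-0 urn descend from one ball of the atom, except with probability $m(1-1/m)^G\le\epsilon$. The genealogy is independent of the labels. Hence $\Pr[t\in J]\ge(1-\epsilon)x_t$.

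**Safety.** Let $B\ni t$ be a cell of level $b$. Put $b'=\min(b,G+1)$, $a=\min(a_b,K)$ and $Y_h=\sum_{t'\in B}X_h(t')$. Then $|J\cap B|\le Y_0$. Also $Y_{b'}\le a_b$, by admissibility if $b\le G$ and by hypothesis otherwise.

For $h<b'$, condition on the urns above level $h$. Then $Y_h$ is a sum of independent terms in $[0,a_h/m]$, one for each ball, with total mean $Y_{h+1}$. Therefore

$$\mathbb E\,e^{\lambda_hY_h}\le\mathbb E\,e^{\lambda_{h+1}Y_{h+1}},\qquad\lambda_{h+1}=\lambda_h(1+\lambda_ha_h/m),$$

provided $\lambda_ha_h\le m$. Take $\lambda_0=\theta^2m/(16a)$. Since $\sum_{h<b'}a_h\le2a/\theta$, induction gives $\lambda_h\le\lambda_0e^{\theta/4}\le(1+\theta/2)\lambda_0$ for all $h\le b'$. By Markov's inequality,

$$\Pr[Y_0>(1+\theta)a_b]\le\exp\Big(-\frac{\theta^3m}{32}\cdot\frac{a_b}{a}\Big).$$

Now condition on the label of one ball in the atom of $t$. For $b\le G$ the bound is unchanged. For $b>G$ it grows by a factor of at most $e^{\lambda_GK/m}\le2$.

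Sum over $b$, using $a_b/a\ge(1+\theta)^{b-G}$ for $b>G$. Under this conditioning, $J$ is unsafe at $t$ with probability $O(G+1/\theta)\,e^{-\theta^3m/32}$. Choose $m$ so that this is at most $\epsilon/m$.

If $t\in J$, then one of the $m$ balls of its atom has $t\in I_u$. So the probability that $t\in J$ and $J$ is unsafe at $t$ is at most $m\cdot x_t\cdot\epsilon/m$. Lemma 1 completes the proof. ∎

## 5. Solving the Relaxation

From now on, signals include the flags, and only marked requests are considered. For a cell $C$, let $P_C(\omega)$ be the largest value of an admissible set of requests in $C$.

### 5.1. Tasks and plans

The solver is recursive and handles two kinds of *tasks*.

- The **global task** starts at the empty history and asks for an admissible set. Its rewards are $r_t=v_t$, and we put $I_0=\emptyset$. Its *resources* are all atoms and all large cells.
- A **local task** starts at a given history, with a nonempty admissible set $I_0$ of past requests in one atom $A$. It asks for later requests of $A$ that are admissible together with $I_0$. Its rewards satisfy $0\le r_t\le v_t$, and $r_t$ is a function of $\omega_t$. Its only resource is $A$.

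The *order* of a task is $K-|I_0|$. Expectations are conditional on its starting history, and $V^*$ is its optimum online reward. A request is *eligible* if the task allows selecting it alone. A *plan started at $t$* is a policy that selects an eligible $t$ and then continues within the atom of $t$, as the task allows. We identify a plan with its random set $Q$, so $1\le|Q|\le K$.

Below, $A$ ranges over the atoms and $B$ over the large cells that are resources of the task. Put

$$U_A=P_A+\sum_{B\supseteq A}\frac{P_B}{a(B)}.$$

Let $\Pi=\mathbb E[P_A]$ for a local task, and $\Pi=(K+H)\mathbb E[P]$ for the global task.

**Lemma 5.** *The set $I$ selected by any policy for the task satisfies*

$$\mathbb E\sum_{A\text{ meets }I}U_A\le\mathbb E\Big[\sum_{A\text{ meets }I}P_A+\sum_B\frac{|I\cap B|}{a(B)}P_B\Big]\le\Pi .$$

*Proof.* The first inequality holds because at most $|I\cap B|$ atoms inside $B$ meet $I$. The second is trivial for a local task.

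For the global task, fix a level. In each cell $C$ of that level, take a set attaining $P_C$ and give it weight $|I\cap C|/a(C)$. The resulting vector obeys all cell capacities. By (F2), $\sum_C|I\cap C|P_C/a(C)\le P$. Use this $K$ times at level $G$, and once at each higher level. ∎

The solver creates plans $Q_{i,t}$, indexed by a sweep $i$ and a starting time $t$. Their weights $w_{i,t}\ge0$ are functions of $\omega_t$. On a given path, the *loads* are

$$\ell_A=\sum_i\sum_{t\in A}w_{i,t},\qquad\ell_B=\frac1{a(B)}\sum_i\sum_{t\in B}w_{i,t}|Q_{i,t}|.$$

The relaxation maximizes $W=\mathbb E\sum_{i,t}w_{i,t}\,r(Q_{i,t})$ subject to all loads being at most 1 on all paths. We solve it scaled up by a factor $S$.

### 5.2. The solver

Set

$$\beta=\frac{\epsilon}{K^2},\qquad\delta=\frac{\beta^4}{(K+H)(1+\ln N)},\qquad T=\Big\lceil\frac{\ln(1/\delta)}{\beta^2}\Big\rceil,\qquad\alpha_i=\frac{(1+\beta)^i}{\delta},$$

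$$S=T\beta+2\ln\frac1\delta,\qquad\sigma=\frac{\beta}{S+1},\qquad y=\frac1{\Delta K},\qquad R=\Big\lceil\frac{\ln(1+S/y)}{\ln(1+\sigma)}\Big\rceil+1 .$$

Then $T,S=O_\epsilon(\log\log N)$, and

$$e^S\ge\alpha_T/\delta,\qquad S\le(1+2\beta)T\beta,\qquad\delta S=O(\beta).$$

Let $\phi(\ell)=\int_0^\ell e^{\min(x,S)}dx$. This function is convex, with $\phi'\le\phi+1$ and $\phi''\le\phi'$. Define the potential, the unit price in atom $A$, and the cost of a plan in $A$ by

$$D=\mathbb E\sum_{\text{resources }C}P_C\,\phi(\ell_C),\qquad p_A=\sum_{B\supseteq A}\frac{P_B}{a(B)}\phi'(\ell_B),\qquad c(Q)=P_A\phi'(\ell_A)+|Q|\,p_A.$$

The solver is defined for all histories at once. It uses three kinds of *queries*, each of which may have several valid answers. A task of order 0 has the empty solution. For any other task, start with no plans and perform the following sweep for $i=1,\dots,T$.

1. **Prices.** For each history ending in a request $t\in A$, a *price query* returns $\hat p_t\ge0$ with $|\hat p_t-\mathbb E_tp_A|\le\mathbb E_tU_A$. Put $r'_t=\max\{0,r_t-\hat p_t/\alpha_i\}$.
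2. **Plans.** For each history ending in an eligible $t$, recursively solve the local task that starts there, with set $I_0+t$ and rewards $r'$. Let $Q_{i,t}$ consist of $t$ and those requests of the solution that have positive $r'$. Put $w_{i,t}=0$.
3. **Weights.** Perform $R$ rounds. In each round, for each history ending in an eligible $t\in A$, a *test query* examines $\mathbb E_t[\alpha_ir(Q_{i,t})-c(Q_{i,t})]$ at the current weights. It must say yes if this exceeds $\mathbb E_tU_A$, and no if this is at most 0. All weights that receive a yes are then increased by $\sigma(w_{i,t}+y)$.

After the last sweep, order the plans of each atom by starting time and then by sweep. Give them consecutive half-open intervals of lengths $w_{i,t}$, beginning at 0. For a label $u\in[0,S)$, let $I_u$ be the union of the plans whose intervals contain $u$. This is an online policy that follows at most one plan in each atom.

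For a local task, a *label query* returns a $u$ for which $\mathbb E\,r(I_u)$ is at least its average over labels minus $\delta\Pi$. That $I_u$ is the solution of the task.

### 5.3. Analysis of the solver

On a given path, call an atom *overloaded* if it, or a large resource containing it, has final load above $S$. Let $W^\circ$ be the part of $W$ that comes from atoms that are not overloaded. The intervals of such an atom lie in $[0,S)$. Hence the average of $\mathbb E\,r(I_u)$ over labels is at least $W^\circ/S$.

**Proposition 6.** *There is an absolute constant $c_0$ such that, for any valid answers and any task of order $k$,*

$$W^\circ/S\ \ge\ (1-c_0kK\beta)V^*-c_0kK\delta\,\Pi .$$

*The expected reward of the solution of a local task satisfies the same bound.*

*Proof.* We use induction on $k$. For $k=0$ we have $V^*=0$. For $k\ge1$, put $\lambda=c_0(k-1)K\beta\le c_0\epsilon\le1$ and $\nu=c_0(k-1)K\delta$. Let $D_i$ be the potential after sweep $i$, with $D_0=0$. Let $W_i$ be the contribution of sweep $i$ to $W$.

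**Step 1: the potential grows slowly.** By sparsity and the choice of $y$, one round increases a load $\ell$ by at most $\sigma(\ell+1)$. If $\ell\le S$, this is at most $\beta$. So $\phi'(\ell)$ always grows by a factor of at most $e^\beta$.

Let $\dot w_t$ be the increment of $w_{i,t}$ in the round. Then $D$ grows by at most $e^\beta\,\mathbb E\sum_t\dot w_t\,c(Q_{i,t})$. The increment $\dot w_t$ is a function of $\omega_t$, and it is positive only if $\mathbb E_tc(Q_{i,t})<\alpha_i\mathbb E_tr(Q_{i,t})$. Therefore

$$D_i-D_{i-1}\le e^\beta\alpha_iW_i.\tag{4}$$

**Step 2: no plan remains very profitable.** After $R-1$ answers of yes, $w_{i,t}\ge S$. On every continuation we then have $c(Q_{i,t})\ge e^SP_A\ge\alpha_ir(Q_{i,t})$, which forces a no. So each test says no in some round, and costs only rise afterward. Write $-$ and $+$ for values before and after sweep $i$. We obtain

$$\mathbb E_t[\alpha_ir(Q_{i,t})-c^+(Q_{i,t})]\le\mathbb E_tU_A.\tag{5}$$

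**Step 3: comparison with the optimum.** Let $I^*$ be the set of an optimal deterministic policy for the task. Consider a history at which $t$ is its first selection in atom $A$. Then $Q^*=I^*\cap A$ is a plan started at $t$. For a plan $Q$ started at $t$, define

$$\Gamma(Q)=\mathbb E_t[\alpha_ir(Q)-|Q|p_A^-].$$

Whether $t'\in Q$ is determined by $\omega_{t'}$. So replacing $p_A^-$ by $\hat p_{t'}$ for each $t'\in Q\setminus t$ changes $\Gamma(Q)$ by at most $K\,\mathbb E_tU_A$. After this replacement, the later requests contribute at most $\alpha_ir'(Q^*\setminus t)$ for $Q^*$, and exactly $\alpha_ir'(Q_{i,t}\setminus t)$ for $Q_{i,t}$.

The induction hypothesis and $r'\le r$ give

$$\mathbb E_tr'(Q_{i,t}\setminus t)\ge\mathbb E_tr'(Q^*\setminus t)-\lambda\,\mathbb E_tr(Q^*)-\nu\,\mathbb E_tU_A .$$

Hence $\Gamma(Q^*)-\lambda\alpha_i\mathbb E_tr(Q^*)\le\Gamma(Q_{i,t})+(2K+\alpha_i\nu)\mathbb E_tU_A$. Combining this with (5),

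$$(1-\lambda)\alpha_i\mathbb E_tr(Q^*)\le\mathbb E_t\Big[|Q^*|p_A^-+P_A\phi'(\ell_A^+)+K(p_A^+-p_A^-)+(2K+1+\alpha_i\nu)U_A\Big].$$

We sum this over the atoms that meet $I^*$. Since $|I^*\cap B|\le a(B)$, the first three terms satisfy

$$\sum|Q^*|p_A^-\le\sum_BP_B\phi(\ell_B^-)+\sum_B\frac{|I^*\cap B|}{a(B)}P_B,$$

$$\sum P_A\phi'(\ell_A^+)\le\sum_AP_A\phi(\ell_A^+)+\sum_{A\text{ meets }I^*}P_A,$$

$$\sum(p_A^+-p_A^-)\le\sum_BP_B\big(\phi(\ell_B^+)-\phi(\ell_B^-)\big).$$

The first two bounds use $\phi'\le\phi+1$, and the third uses $\phi''\le\phi'$. Take expectations, apply Lemma 5, and divide by $\alpha_i\ge1/\delta$. This gives

$$V^-:=(1-\lambda)V^*-\big(\nu+(2K+2)\delta\big)\Pi\ \le\ \frac{D_{i-1}+K(D_i-D_{i-1})}{\alpha_i}.$$

Now sum over $i$, writing $D_{i-1}=\sum_{j<i}(D_j-D_{j-1})$. By (4) and $\sum_{i>j}1/\alpha_i\le1/(\beta\alpha_j)$, we get $TV^-\le(1/\beta+K)e^\beta W$. Consequently

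$$W/S\ge(1-O(K\beta))\max\{V^-,0\}.\tag{6}$$

**Step 4: overloaded atoms contribute little.** Fix a path. Assign each overloaded atom to the resource of largest load among itself and the large resources containing it. For a resource $C$, let $z$ be the weighted sum of the indicator vectors of the plans in the atoms assigned to $C$.

Every atom or large resource that contains part of the support of $z$ has load at most $\ell_C$. Hence $z/\ell_C$ obeys all cell capacities, and it is supported in $C$. By (F2), the reward of $z$ is at most $\ell_CP_C$. Since $\ell/\phi(\ell)$ is decreasing, (4) gives

$$W-W^\circ\le\mathbb E\sum_{C:\,\ell_C>S}\ell_CP_C\le\frac{S\,D_T}{e^S-1}\le\frac{Se^\beta\alpha_T}{e^S-1}W\le4\delta S\,W=O(\beta)W .$$

Together with (6), this yields

$$W^\circ/S\ge(1-\lambda-O(K\beta))V^*-(\nu+O(K\delta))\Pi .$$

A label query loses a further $\delta\Pi$. The hidden constants do not depend on $c_0$, so a large enough $c_0$ closes the induction. ∎

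## 6. An Efficient Polynomial-Time Approximation Scheme

### 6.1. Answering the queries

We answer a query only when it is needed, and store the answer. In this subsection, $q$ stands for a quantity of size $(\log N)^{O_\epsilon(1)}$, and a *step* is a computation of time $N^{O(1)}$. The numbers $H$, $R$, $T$, $1/\delta$ and $e^S$ are all at most $q$.

Queries are ordered by sweep. Within a sweep come first the prices, then the queries of the recursive tasks, and then the tests, round by round. The label query of a task comes last. The specification of a query refers only to earlier queries.

**Lemma 7.** *Each query has a randomized procedure that consults only earlier queries. If those have valid answers, it returns a valid answer except with probability $N^{O(1)}e^{-\log^2N}$. Including all recursive calls, each query, weight and plan is evaluated in $N^{o(1)}$ steps.*

*Proof.* Every rejection loop below is cut off, and every sample size is chosen, so that its failure probability is at most $e^{-\log^2N}$.

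**Conditional expectations.** After a history containing a request of $A$, we have $1\le U_A\le N^{O(1)}$. The greedy algorithm computes $U_A$ from the path. So in one step we can estimate $\mathbb E_tU_A$ to relative error $1/N$. By rejection, we can also draw in one step a continuation from the law reweighted by $U_A$.

The ratio $\mathbb E_tX/\mathbb E_tU_A$ is the mean of $X/U_A$ under this law. If $|X|\le qU_A$, then $q$ paths estimate it to any prescribed error $1/q$.

**Loads.** Fix a path, a resource $C$ and a sweep $i$. Let $y_t^{(j)}$ be the value of $w_{i,t}+y$ after round $j$. Let $Y^{(j)}$ be its sum over the eligible $t\in C$, and let $\pi_j$ be the distribution $y_t^{(j)}/Y^{(j)}$. If $C$ has no eligible request, its load is zero.

The distribution $\pi_0$ is uniform, and $Y^{(0)}$ is known. The ratio $y_t^{(j)}/y_t^{(j-1)}$ lies in $[1,2]$ and is given by one test query. To sample from $\pi_j$, draw from $\pi_{j-1}$ and accept with probability half this ratio. This takes at most $q$ trials. Moreover, $Y^{(j)}/Y^{(j-1)}$ is the mean of the ratio under $\pi_{j-1}$. Multiplying estimates of these means gives $Y^{(j)}$ to relative error $1/q$.

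For a large cell $B$, the contribution of sweep $i$ to $\ell_B$ after round $j$ is

$$\frac{Y^{(j)}}{a(B)}\cdot\mathbb E_{t\sim\pi_j}\Big[\frac{w_{i,t}|Q_{i,t}|}{w_{i,t}+y}\Big].$$

The first factor is at most $\ell_B+1$, and the sampled quantity lies in $[0,K]$. For an atom, omit $a(B)$ and $|Q_{i,t}|$. Summing over sweeps, $q$ draws estimate any load $\ell$ to error $(\ell+1)/q$. This determines $\min(\ell,S)$, and hence $\phi'(\ell)$, to any prescribed error $1/q$.

**Prices and tests.** Both $p_A$ and $\alpha_ir(Q)-c(Q)$ are at most $2Ke^SU_A$ in absolute value. On a given path they involve at most $H+1$ loads. So we can estimate their conditional expectations, divided by $\mathbb E_tU_A$, to error $1/4$. A test says yes if its estimate exceeds $1/2$. A price query multiplies its estimate by the estimate of $\mathbb E_tU_A$.

**Labels.** In a local task, $\mathbb E\,r(I_u)$ lies in $[0,\Pi]$. So a random label earns at least the average minus $\delta\Pi/2$ with probability at least $\delta/2$. Draw $q$ labels, estimate the reward of each to error $\delta\Pi/4$, and return the best. Evaluating $I_u$ on a path requires at most $\Delta KT$ weights and one plan.

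**Cost.** Let $M_k$ be a factor such that, in a task of order $k$ whose rewards take $c\ge1$ steps each, every query, weight, plan or local solution takes at most $M_kc$ steps. We can take $M_0=1$.

Let $c_i$ bound the cost of a reward and of all the operations above for sweeps up to $i$. In sweep $i$, a reward $r'$ costs at most $qc_{i-1}$, so a plan costs at most $qM_{k-1}c_{i-1}$. The tests, weights, draws and load estimates of one round each use at most $q$ operations from earlier rounds, earlier sweeps, or plans. Thus $c_i\le q^{R+2}M_{k-1}c_{i-1}$, and we can take

$$M_k=q\Delta\,(q^{R+2}M_{k-1})^T .$$

We have $R=O_\epsilon(S\log(\Delta S))$, $T=O_\epsilon(\log\log N)$ and $K=O_\epsilon(1)$. By Proposition 2,

$$\log M_K\le(2T)^{K+1}\big((R+3)\log q+\log\Delta\big)=\sqrt{\log N}\,(\log\log N)^{O_\epsilon(1)}=o(\log N).$$

This bound holds whether or not the answers are valid. A union bound over the sampling operations of one procedure gives the stated failure probability. ∎

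### 6.2. The algorithm and its analysis

**Algorithm 1.** Draw the urns of Proposition 4, with labels uniform in $[0,S)$. When request $t$ arrives:

1. Flag and mark it as in Section 3.2. Reject it if it is unmarked.
2. For the global task, evaluate the weights of the plans started at $t$. Also evaluate the decision at $t$ of every plan started so far in its atom. Use Lemma 7 for both.
3. These determine, for every label $u$, whether $t\in I_u$. Apply the rule of Proposition 4.

**Theorem 8.** *For every laminar family and every joint distribution of signals, Algorithm 1 always accepts a feasible set and has expected welfare at least $(1-O(\epsilon))\mathrm{OPT}$. It runs in time $f(\epsilon)(ns\rho)^{O(1)}$.*

*Proof.* The thinning step enforces feasibility. By Lemma 7, the running time is $N^{O(1)}$ with an absolute exponent, since $M_K\le N$ when $N\ge N_0(\epsilon)$.

First suppose that all queries have fixed valid answers. By Proposition 2, the global task has $V^*\ge(1-O(\epsilon))\mathrm{OPT}$. By (1) and the choice of $\delta$, we have $K^2\delta\Pi\le\epsilon\,\mathrm{OPT}$. Proposition 6 with $k=K$ therefore gives $W^\circ/S\ge(1-O(\epsilon))\mathrm{OPT}$.

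Consider a request $t$ in an atom that is not overloaded. Then $x_t$ equals $1/S$ times the total weight of the plans containing $t$. Also $x(B)\le\ell_Ba(B)/S\le a(B)$ for each large $B\ni t$. By Proposition 4, the expected welfare is at least $(1-O(\epsilon))W^\circ/S$.

It remains to account for invalid answers. There are finitely many possible queries. Give each its own independent random tape, which also drives its simulator calls. Define *ideal* answers in the order of Section 6.1, by running each procedure on the earlier ideal answers. If the output is valid, keep it. Otherwise call the query *faulty* and substitute a valid answer. For every choice of tapes the ideal answers are valid, so the bound above applies to them.

The real execution agrees with the ideal one unless it asks a faulty query. Fix a query, and condition on the true path, its flags, and all other tapes. This determines whether the real execution asks the query, because its tape is read only after it is asked. Under the same conditioning, it is faulty with probability at most $N^{O(1)}e^{-\log^2N}$.

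Only $N^{O(1)}$ queries are asked. So the two executions differ with probability at most $\epsilon/(n\rho)$, which costs at most $\epsilon\le\epsilon\,\mathrm{OPT}$ in expectation. Rescaling $\epsilon$ gives the Main Result. ∎

## 7. Conclusion

Under laminar constraints, a simulator is enough to approximate the optimum online policy to any fixed accuracy in polynomial time, even when no constant-factor prophet inequality holds. Three questions remain.

1. Our function $f$ is very large, and we have not tried to optimize it. Is there a practical scheme?
2. Our policy need not be a posted price, because a value can carry information about the future. How well can the best pricing policy be approximated?
3. For general matroids under arbitrary correlations, is any constant-factor approximation possible?
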